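# The $B\to\pi K$ Puzzle and Supersymmetry: Analytic Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct CP asymmetries of $B^+\to\pi^0K^+$ and $B_d^0\to\pi^-K^+$ differ by more than the standard model allows if the color-suppressed tree amplitude is small. The evidence that R-parity-conserving supersymmetry (SUSY) cannot account for this comes from parameter scans. In this paper we replace the scans by inequalities. At one loop and in naive factorization, we bound the relevant isospin-breaking amplitude for any mixing of the second- and third-generation squarks, without using flavor constraints. Gluino boxes give at most $0.34\ {\rm eV}\,({\rm TeV}/m)^2$, where $m$ is the lightest squark mass. With the usual treatment of strong phases, the data require at least $2.8\pm0.4$ eV. In the model of Grossman, Neubert and Kagan, no point with squarks and gluino above 1 TeV fits the data, even if the tree amplitude has an arbitrary strong phase. With charginos, neutralinos and large stop mixing included, SUSY falls short by more than $4\sigma$ for $m\ge1.5$ TeV. The same is true for $m\ge1$ TeV if the strong phase of the penguin amplitude is moderate.

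---

Several measurements of $\bar b\to\bar s$ transitions have long been hard to reconcile with the standard model (SM). Because of hadronic uncertainties, none of them establishes new physics (NP). One of the oldest is the "$B\to\pi K$ puzzle" [1], which persists in the latest data [2].

Two of the four $B\to\pi K$ decays suffice to display it: $B_d^0\to\pi^-K^+$ and $B^+\to\pi^0K^+$. In the diagrammatic notation of Ref. [3],

$$
A_1\equiv A^{-+}=P'-T'e^{i\gamma},\qquad A_2\equiv\sqrt2A^{0+}=A_1+P'_{EW}-C'e^{i\gamma}. \tag{1}
$$

Here $P'$ and $P'_{EW}$ are the gluonic and electroweak penguins, $T'$ and $C'$ are the color-favored and color-suppressed trees, and smaller diagrams are dropped. The CP-conjugate amplitudes $\bar A_k$ have the opposite weak phases. If $C'$ is neglected, flavor SU(3) makes $P'_{EW}/T'$ real [4], and the two decays have equal CP rate differences [5].

To test this, let $\rho_k^2=(|A_k|^2+|\bar A_k|^2)/2$, with amplitudes normalized by $\Gamma=|\vec p\,||A|^2/8\pi m_B^2$. Table 1 gives $\rho_1=48.2$ eV, $\rho_2=53.3$ eV and

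$$
\Delta\equiv\rho_2^2A_{CP}^{0+}-\rho_1^2A_{CP}^{-+}=(270\pm35)\ {\rm eV}^2, \tag{2}
$$

instead of zero. The cause may be $C'$: the fits of Ref. [7] are acceptable for $|C'/T'|=0.5$, though not for $0.2$. Our question is whether supersymmetry (SUSY) can be the cause instead, so we set $C'=0$ when comparing with data.

| Mode | $BR\,[10^{-6}]$ | $A_{CP}$ | $\tau_B$ [ps] |
|---|---|---|---|
| $B^+\to\pi^0K^+$ | $13.2\pm0.4$ | $0.027\pm0.012$ | 1.638 |
| $B_d^0\to\pi^-K^+$ | $20.0\pm0.4$ | $-0.0831\pm0.0031$ | 1.517 |

*Table 1: Experimental input [6].*

We neglect NP strong phases, as argued in Ref. [8]. The amplitudes then become

$$
A_1=P'-T'e^{i\gamma}-{\cal A}^{C,u}e^{i\Phi_u},\qquad A_2=A_1+P'_{EW}+{\cal A}^{comb}e^{i\Phi}, \tag{3}
$$

where ${\cal A}^{C,u},{\cal A}^{comb}\ge0$ and $\Phi_u,\Phi$ are weak phases. Only isospin-breaking NP contributes to ${\cal A}^{comb}$.

Grossman, Neubert and Kagan (GNK) showed that gluino boxes break isospin when $\tilde u_R$ and $\tilde d_R$ are split [9]. Imbeault, Baek and London sampled 500,000 points in each of two versions of this model [10]. Of these, 74 and 102 fitted the $B\to\pi K$ data with $\chi^2_{min}<11.31$, and 15 and 1 also survived $B_s^0$-$\bar B_s^0$ mixing. They concluded that a GNK explanation is very unlikely, and left open the chargino mechanism of Ref. [11] (see also Ref. [12]). Hofer, Scherer and Vernazza later scanned both gluino and chargino contributions, with flavor constraints imposed, and found only marginal effects [13].

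A scan cannot exclude the regions that it misses, and flavor constraints have blind spots. For example, the gluino contribution to meson mixing cancels for $m_{\tilde g}\simeq1.5\,m_{\tilde q}$, while the isospin-breaking box does not [14]. In this paper we derive bounds that hold at every point of the parameter space, with no input from mixing or rare decays.

We first find what the data require. Write $X^{e,o}=(\bar X\pm X)/2$, so that $\rho_k^2A_{CP}=2\,{\rm Re}(A_k^eA_k^{o*})$. Then

$$
\Delta=2\,{\rm Re}\left[A_2^e\,(A_2-A_1)^{o*}+(A_2-A_1)^eA_1^{o*}\right].
$$

From Eq. (3), $A_1^o=i(T'\sin\gamma+{\cal A}^{C,u}\sin\Phi_u)$ and $(A_2-A_1)^o=-i{\cal A}^{comb}\sin\Phi$. Since $P'_{EW}T'^*$ is real, we obtain, with no expansion,

$$
\Delta=-2{\cal A}^{comb}\left(\sin\Phi\;{\rm Im}A_2^e+\cos\Phi\sin\gamma\;{\rm Im}T'\right)+2{\cal A}^{C,u}\sin\Phi_u\;{\rm Im}P'_{EW}. \tag{4}
$$

There are two cases to consider.

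(i) The argument that removes the NP strong phases also removes that of $T'$ [7]. Then ${\rm Im}A_2^e={\rm Im}A_1^e={\rm Im}P'$, and

$$
|\Delta|\le2\,|{\rm Im}P'|\,{\cal A}^{comb},\qquad |{\rm Im}P'|\le\rho_1. \tag{5}
$$

Isospin-conserving NP of any size has dropped out, and the data require ${\cal A}^{comb}\ge(2.8\pm0.4)$ eV.

(ii) In Ref. [10] the strong phase of $T'$ is free. We allow $|T'|\le15$ eV and $|P'_{EW}|\le10$ eV, about twice the values fitted in Ref. [7]. With $|A_2^e|\le\rho_2$, Eq. (4) gives

$$
|\Delta|\le2\sqrt{\rho_2^2+|T'|^2}\,{\cal A}^{comb}+2|P'_{EW}|{\cal A}^{C,u}\le(111\ {\rm eV}){\cal A}^{comb}+(20\ {\rm eV}){\cal A}^{C,u}. \tag{6}
$$

We now specify the model. It is the minimal supersymmetric SM with R parity, under the following conditions:

- The first-generation squarks are unmixed, with $m_{\tilde u_L}=m_{\tilde d_L}$.
- The other up and down squarks have arbitrary Hermitian $4\times4$ mass-squared matrices ${\cal M}^2_{u,d}$.
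- No squark is lighter than $m$. We write $\hat m=m/{\rm TeV}$ and $\epsilon_{u,d}=\|({\cal M}^2_{u,d})_{LR}\|/m^2$, using the operator norm.
- The chargino masses and $|\mu|$ are at least $m_0=100$ GeV, and $\tan\beta\ge3$.
- CKM mixing, and Yukawa couplings other than $y_t$, are neglected in superpartner loops.

Gaugino masses and CP phases are otherwise free. The GNK model is the case $\epsilon_d=0$ with only gluino loops kept. We match at 1 TeV, with $\alpha_s=0.089$, $g=0.64$, $g'=0.36$ and $y_t\le0.9$.

In the GNK basis, ${\cal H}=(G_F/\sqrt2)\sum(c_i^qO_i^q+\tilde c_i^q\tilde O_i^q)$. Here $O^q_{1,3}=(\bar bs)_{V-A}(\bar qq)_{V\pm A}$, the operators $O^q_{2,4}$ are their color-crossed partners, and a tilde reverses all chiralities. No other four-quark operators arise for $q=u,d$, since a first-generation squark line preserves flavor and chirality.

Let $\bar c_i=c_i-\tilde c_i$ and $c^{EW}=c^u-c^d$. In leading-logarithmic running down to $m_b$, the combinations $c_1^{EW}$, $(c_2+c_1/3)^{EW}$, $(c_3+c_4)^{EW}$ and $(c_3-c_4)^{EW}$ are multiplied by $e^{-2\ell}$, $e^{16\ell}$, $e^{-4\ell}$ and $e^{8\ell}$, respectively [9]. Here $\ell=\int(\alpha_s/4\pi)\,d\ln Q=0.06$, for $\alpha_s(m_b)=0.22$. In naive factorization, ${\cal A}^{comb}$ is proportional to $(\bar c_1+\bar c_2/3-\bar c_3-\bar c_4/3)^{EW}$ at $m_b$ [10]. In terms of the coefficients at the matching scale,

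$$
{\cal A}^{comb}={\cal N}\left|1.079\,\bar c_1^{EW}+0.871\,\bar c_2^{EW}-1.063\,\bar c_3^{EW}+0.014\,\bar c_4^{EW}\right|. \tag{7}
$$

The normalization is ${\cal N}=G_F(m_B^2-m_K^2)F_0^{B\to K}f_\pi/\sqrt2=1.01\times10^4$ eV, for $F_0^{B\to K}=0.34$. With $F_0^{B\to\pi}=0.28$, the same value serves for ${\cal A}^{C,u}$.

We treat loop amplitudes as functions of the mass matrices, as in Ref. [15], but bound these functions instead of expanding them. The main tool is a standard inequality [16]. If the spectrum of a Hermitian matrix $H$ lies in an interval of length $w$, subtracting the midpoint leaves a matrix of norm at most $w/2$. Hence

$$
\sum_{j\ne i}|H_{ij}|^2\le w^2/4. \tag{8}
$$

Let $t$ be the squared Euclidean loop momentum, and let $S=(t+{\cal M}^2)^{-1}$ be the squark propagator. We have $0\le S\le1/(t+m^2)$ and $S_{LR}=-(t+{\cal M}^2_{LL})^{-1}{\cal M}^2_{LR}S_{RR}$. Therefore, to all orders in the mixing,

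$$
|S_{ij}|\le\frac1{2(t+m^2)}\quad(i\ne j),\qquad\|S_{LR}\|\le\frac{\epsilon\,m^2}{(t+m^2)^2}. \tag{9}
$$

All integrals over $t$ below run from $0$ to $\infty$.

We start with the gluino boxes. Up to an overall sign, the coefficients of Refs. [9, 10] can be written

$$
\begin{aligned}
(c_1^q,c_2^q)&=2K\left[(\tfrac1{18},\tfrac76)\,{\cal F}+(-\tfrac5{18},\tfrac16)\,{\cal G}\right]_{s_Lb_L}&&(\tilde q=\tilde q_R),\\
(c_3^q,c_4^q)&=2K\left[(-\tfrac59,\tfrac13)\,{\cal F}+(\tfrac1{36},\tfrac7{12})\,{\cal G}\right]_{s_Lb_L}&&(\tilde q=\tilde q_L),\\
\{{\cal F},{\cal G}\}&=\int dt\,\frac{t\,\{m_{\tilde g}^2,\,t\}\;S}{(t+m_{\tilde g}^2)^2(t+m_{\tilde q}^2)},
\end{aligned} \tag{10}
$$

where $K=\alpha_s^2/(4\sqrt2G_F)=120\ {\rm GeV}^2$. The $\tilde c_i$ follow from $L\leftrightarrow R$. Let ${\cal F}_0$ and ${\cal G}_0$ be the integrals with all squark masses equal to $m$. The inequality $(t+m_{\tilde g}^2)(t+m^2)\ge(t+mm_{\tilde g})^2$, and the fact that ${\cal G}_0$ decreases with $m_{\tilde g}$, give

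$$
{\cal F}_0\le\frac1{6m^2},\qquad{\cal G}_0\le\frac1{m^2},\qquad{\cal G}_0\le\frac1{3m^2}\ \ {\rm if}\ m_{\tilde g}\ge m. \tag{11}
$$

The terms with $\tilde q_L$ cancel between $u$ and $d$. What remains in Eq. (7) is, up to signs,

$$
2K\,[1.076\,\delta{\cal F}-0.155\,\delta{\cal G}]_{s_Lb_L}\quad{\rm and}\quad2K\,[0.595\,\delta{\cal F}-0.021\,\delta{\cal G}]_{s_Rb_R},
$$

where $\delta$ denotes the difference between $\tilde u_R$ and $\tilde d_R$. The difference of these two propagators has a fixed sign, and its size is at most $1/(t+m^2)$. Thus, as functions of an eigenvalue of ${\cal M}_d^2$, $\delta{\cal F}$ and $\delta{\cal G}$ are monotonic in the same direction, and vary by at most ${\cal F}_0$ and ${\cal G}_0$. For $a,b>0$, the function $a\,\delta{\cal F}-b\,\delta{\cal G}$ then varies by at most $\max(a{\cal F}_0,b{\cal G}_0)$. Eqs. (8) and (11) yield, for any gluino mass,

$$
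{\cal A}^{comb}_{\tilde g\ {\rm box}}\le{\cal N}K\,\frac{1.076+0.595}{6m^2}\le\frac{0.34\ {\rm eV}}{\hat m^2}. \tag{12}
$$

This bound is close to optimal. Give the mass $m$ to the gluino, to $\tilde u_R$, and to one maximally mixed $\tilde s$-$\tilde b$ state of each chirality. Decouple the other squarks in Eq. (10), and align the two phases. The result is $0.27\ {\rm eV}/\hat m^2$.

In case (ii) we also need ${\cal A}^{C,u}$, which is large at most of the surviving points of Ref. [10]. We bound it in the GNK model. Its four-quark part is ${\cal N}\,h\cdot\bar c^{\,u}(m_b)$, where $h=(\chi/3,\chi,1/3,1)$ and $\chi=1.4$ is the chiral enhancement factor. Write $c^u=c^{QCD}+\frac23c^{EW}$, with $c^{QCD}=(c^u+2c^d)/3$. We evolve $c^{QCD}$ as a five-flavor gluonic penguin, neglecting the small mixing of $c^{EW}$ into it. The anomalous-dimension matrix is [17]

$$
\hat\gamma=\frac19\begin{pmatrix}18&-54&0&0\\-10&-114&-10&30\\-4&12&-22&66\\-10&30&44&12\end{pmatrix}.
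$$

The weights of the coefficients at the matching scale are then

$$
h^{QCD}=e^{-\ell\hat\gamma}h=(1.10,\,2.83,\,-0.14,\,0.56),\qquad h^{EW}=(1.22,\,3.66,\,-0.01,\,1.06).
$$

Contracted with $h^{QCD}$, the first two lines of Eq. (10) give $3.37{\cal F}+0.17{\cal G}$ and $0.26{\cal F}+0.32{\cal G}$. Contracted with $h^{EW}$, they give $4.33{\cal F}+0.27{\cal G}$ and $0.36{\cal F}+0.62{\cal G}$.

The degenerate $\tilde q_L$ enter with weight $h^{QCD}$. The $\tilde u_R$ and $\tilde d_R$ enter with weights $(h^{QCD}+2h^{EW})/3$ and $-2(h^{EW}-h^{QCD})/3$. These two contributions have opposite signs, and neither exceeds the $h^{EW}$ value. Summing over both chiralities and using Eq. (9), the boxes contribute at most ${\cal N}K(8.4{\cal F}_0+1.4{\cal G}_0)$.

The gluonic penguin adds $2K(\frac13,-1,\frac13,-1)[f_P]_{sb}$ to $c^{QCD}$, and so has weight $3.07$. The chromomagnetic operator adds $2K{\cal N}\,\frac83(1+\chi/3)[f_D]_{sb}$ to the amplitude, which we rescale by $e^{-28\ell/3}\alpha_s(m_b)/\alpha_s=1.41$. In the notation of Ref. [10], $m_{\tilde g}^2f_P=\frac32A+\frac23B$ and $m_{\tilde g}^2f_D=f_8^{\rm SUSY}$. Direct integration confirms that

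$$
\{f_P,f_D\}=\int_0^1dz\,\frac{\left\{\frac12-\frac34z+\frac29z^3,\ \ -\frac1{12}z(1-z)(9-8z)\right\}}{(1-z)m_{\tilde g}^2+z{\cal M}_d^2}.
$$

Take $m_{\tilde g}\ge m$. The first numerator is at least $-1/36$ and has integral $13/72$. It is therefore the difference of two nonnegative functions with integrals $5/24$ and $1/36$, so $f_P$ varies by at most $5/(24m^2)$. The second numerator has a fixed sign, and $f_D$ varies by at most $5/(72m^2)$. Eqs. (8) and (11) now give

$$
{\cal A}^{C,u}_{\rm GNK}\le\frac{{\cal N}K}{m^2}\,(1.87+1.28+0.77)\le\frac{4.8\ {\rm eV}}{\hat m^2}, \tag{13}
$$

where the three terms are the boxes, the penguins and the dipoles.

We return to the general model, and consider the boxes containing charginos or neutralinos. For fermions with mass matrix $M$, define $R=(t+M^\dagger M)^{-1}$ and $N=MR$. In Eq. (10), each gluino vertex $\sqrt2g_sT^a$ is replaced by a vector $\lambda$ of couplings. Apart from signs and color factors, the two box topologies are

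$$
\frac1{128\sqrt2\pi^2G_F}\int dt\,\frac{t\,S_{sb}}{t+m_{\tilde q}^2}\,\left\{t\,(\lambda R\lambda)(\lambda R\lambda),\ \ 2(\lambda N\lambda)(\lambda N\lambda)\right\}.
$$

Now, $tR^2+2N^\dagger N\le1/t$ for any $M$. By the Cauchy-Schwarz inequality, the moduli of the two entries therefore sum to at most $\prod|\lambda|/t$, the product being over the four vertices. With Eq. (9), each pair of boxes is at most $(24.0\ {\rm GeV}^2/m^2)\prod|\lambda|$.

The neutralino couplings have $|\lambda|^2=g^2/2+g'^2/18$ for left-handed quarks, $2g'^2/9$ for right-handed down-type quarks, and $8g'^2/9$ for $u_R$. We sum over the two chiralities of the $b\to s$ line and over $u_L,d_L,u_R,d_R$, and include the weights of Eq. (7):

- Two neutralinos give $1.08\times0.241\times0.568=0.148$.
- A gluino and a neutralino occur in two orderings, with color structure $T^a\otimes T^a$. This corresponds to coefficients $(-\frac16,\frac12)$, whose weight is below $0.26$. They give $0.26\times4g_s^2\times0.630\times1.430=1.05$.
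- For two charginos, the first topology occurs for $d_L$ and the second for $u_L$. The $b$ vertex and its squark line form the vector $(gS_{c_Lt_L},-y_tS_{c_Lt_R})$. By Eq. (8) its norm is at most $0.9/[2(t+m^2)]$, and we obtain $1.08\times0.9\,g^3=0.255$.

Together,

$$
{\cal A}^{comb}_{\rm other\ boxes}\le0.36\ {\rm eV}/\hat m^2. \tag{14}
$$

Next is the $Z$ penguin, on which the chargino mechanism relies. It is known to require two insertions of SU(2) breaking [18]. We need a form that exhibits this suppression without expanding in the insertions.

Regard the Yukawa couplings of quark $i$ as a vector $y_i$ in the product of the fermion and squark spaces. Let $I$ be the weak-isospin ($T_3$) matrix of the fermion chirality that enters the vertex, $I'$ that of the opposite chirality, and $I_S$ that of the squarks. By gauge invariance, $y_s$ and $y_b$ are eigenvectors of $I+I_S$, with the isospin of the quark as eigenvalue.

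Write the induced coupling as $(g/\cos\theta_W)\,\delta_ZZ_\mu\bar s\gamma^\mu P_{L,R}b$. At zero momentum the electromagnetic part of the $Z$ current does not contribute, by the Ward identity. We expand the propagators in the quark self-energy to first order in a constant $Z$ field, and average over the direction of the loop momentum. Up to a sign,

$$
16\pi^2\delta_Z=\int dt\,t\,\langle y_s|\left(\tfrac t2RIR+N^\dagger I'N\right)\otimes S+\tfrac t2R\otimes SI_SS-\tfrac t4\{I+I_S,R\otimes S^2\}|y_b\rangle.
$$

The three terms describe emission from the fermion, the squark and the external legs. In the part of the last term containing $I$, we use $S^2=-dS/dt$ and integrate by parts. The surface term, like the ultraviolet divergences, is proportional to the unit matrix in squark space, and vanishes between $y_s$ and $y_b$. This leaves

$$
\begin{aligned}
16\pi^2\delta_Z&=\int dt\,t\,\langle y_s|\,\Xi\otimes S-\tfrac t4R\otimes[S,[S,I_S]]\,|y_b\rangle,\\
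\Xi&=\tfrac t2RIR+N^\dagger I'N-\tfrac12\{I,R\}+\tfrac t4\{I,R^2\}.
\end{aligned} \tag{15}
$$

Since $R=tR^2+N^\dagger N$, a common constant in $I$ and $I'$ drops out of $\Xi$.

Up to signs, the $LL$, $RR$ and $LR$ blocks of the double commutator are $S_{LR}S_{RL}$, $S_{RL}S_{LR}$ and $\frac12(S_{LR}S_{RR}-S_{LL}S_{LR})$. The first two are positive matrices. By Eqs. (8) and (9) and $tR\le1$, their contribution for a gaugino coupling $\lambda$ is at most

$$
\frac{|\lambda|^2}8\int dt\,\frac{t\,\epsilon^2m^4}{(t+m^2)^4}=\frac{|\lambda|^2\epsilon^2}{48}. \tag{16}
$$

The $LR$ block is unchanged if $1/[2(t+m^2)]$ is subtracted from both $S_{LL}$ and $S_{RR}$. Its norm is therefore at most $\epsilon m^2/[2(t+m^2)^3]$.

For charginos, label the wino by 1 and the higgsino by 2. Then

$$
y_s=g|1,\tilde c_L\rangle,\qquad y_b=g|1,\tilde t_L\rangle-y_t|2,\tilde t_R\rangle,\qquad M=\begin{pmatrix}M_2&w_u\\w_d&\mu\end{pmatrix},
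$$

with $(w_u,w_d)=\sqrt2m_W(\sin\beta,\cos\beta)$. Up to a constant and a sign, $I=I'={\rm diag}(\frac12,0)$, so that

$$
\Xi_{11}=-\tfrac12|N_{21}|^2-\tfrac t4|R_{12}|^2,\qquad\Xi_{12}=\tfrac t8R_{12}(R_{11}-R_{22})+\tfrac14(N_{11}^*N_{12}-N_{21}^*N_{22}).
$$

Let $m_1\le m_2$ be the chargino masses, and put $\sigma=m_1^2+m_2^2$, $\zeta=\det M$, $p=|\zeta|=m_1m_2$ and $D=(t+m_1^2)(t+m_2^2)$. Note that $D$ is at least as large as each of $t(t+\sigma)$, $(t+p)^2$ and $t(m_1+m_2)^2$. Inverting the $2\times2$ matrices gives $N=(tM+\zeta\,{\rm adj}M^\dagger)/D$ and

$$
\begin{gathered}
R_{12}=-\frac{w_uM_2^*+w_d\mu}D,\qquad|R_{11}-R_{22}|\le\frac{m_2^2-m_1^2}D,\qquad N_{21}=\frac{tw_d-\zeta w_u}D,\\
N_{11}^*N_{12}-N_{21}^*N_{22}=\frac{(t^2+p^2)(w_uM_2^*-w_d\mu)+2t(w_u\mu\zeta^*-w_dM_2^*\zeta)}{D^2}.
\end{gathered}
$$

Because $|M_2|^2+|\mu|^2\le\sigma$ and $w_u^2+w_d^2=2m_W^2$, it follows that

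$$
\begin{gathered}
t|R_{12}|\le\frac{\sqrt{2\sigma}\,m_W}{t+\sigma},\qquad t|\Xi_{11}|\le\frac{w_d^2}{t+\sigma}+\frac{w_u^2\,tp^2}{(t+p)^4}+\frac{m_W^2\sigma}{2(t+\sigma)^2},\\
t|\Xi_{12}|\le\frac{\sqrt{2\sigma}\,m_W\,t}{4D^2}\left[(t+p)^2+\tfrac t2(m_2^2-m_1^2)\right]\le\frac{17}{64}\,\frac{\sqrt{2\sigma}\,m_W}{t+\sigma}.
\end{gathered} \tag{17}
$$

In the last step we used the fact that the square bracket equals $D+\frac t{16}[(m_1+m_2)^2-(5m_1-3m_2)^2]$, which is at most $17D/16$.

The wino-higgsino terms of Eq. (15) are thus bounded by

$$
\begin{aligned}
&\sqrt2\,gy_tm_W\epsilon_um^2\int dt\,\frac{\sqrt\sigma}{t+\sigma}\left[\frac{17}{64(t+m^2)^2}+\frac t{8(t+m^2)^3}\right]\\
&\qquad\le\sqrt2\left(\frac{17}{64\sqrt3}+\frac1{8\sqrt{30}}\right)\frac{gy_t\epsilon_um_W}m\ \le\ \frac{gy_t\epsilon_um_W}{4m}.
\end{aligned}
$$

Here the Cauchy-Schwarz inequality has removed the chargino masses, since $\int dt\,\sigma/(t+\sigma)^2=1$.

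The wino-wino term is at most $g^2\int dt\,t|\Xi_{11}|/[2(t+m^2)]$. In the first of its three pieces we use $\sigma\ge m_0^2$, and in the other two $t+m^2\ge m^2$. Adding Eq. (16), we find, for every allowed chargino and squark mass matrix,

$$
16\pi^2|\delta_Z^{\,\chi^\pm}|\le\frac{g^2\epsilon_u^2}{48}+\frac{gy_t\epsilon_um_W}{4m}+\frac{g^2m_W^2}{m^2}\left(\frac5{12}+L\cos^2\beta\right),\qquad L\equiv\frac{\ln(m^2/m_0^2)}{1-m_0^2/m^2}. \tag{18}
$$

For the gluino, $\Xi=0$. For neutralinos, $I=-I'$ is $\pm\frac12$ on the higgsinos and annihilates $\lambda$. If $\Pi$ projects onto the higgsinos, then

$$
|\langle\lambda|\Xi|\lambda\rangle|\le\tfrac12\left(t\|\Pi R\lambda\|^2+\|\Pi N\lambda\|^2\right)\le\frac{m_Z^2|\lambda|^2}{2t(t+|\mu|^2)}.
$$

To see the second step, let $\mathbb M$ be the Hermitian matrix with off-diagonal blocks $M^\dagger$ and $M$. The vector $v=(i\sqrt tR\lambda,N\lambda)$ solves $(\mathbb M-i\sqrt t)v=(\lambda,0)$, so $\|v\|\le|\lambda|/\sqrt t$. The gaugino-higgsino block of $M$ has norm $m_Z$. The higgsino components of the same equation therefore give $\sqrt{t+|\mu|^2}\,\|\Pi v\|\le m_Z\|v\|$, as required.

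We now integrate using Eq. (9), and add Eq. (16), in which the gluino has $|\lambda|^2=\frac83g_s^2$. Summed over both chiralities,

$$
16\pi^2\sum|\delta_Z^{\,\tilde g,\chi^0}|\le\left(\tfrac{16}3g_s^2+0.241\right)\frac{\epsilon_d^2}{48}+0.241\,\frac{m_Z^2L}{4m^2}. \tag{19}
$$

$Z$ exchange gives $|c_3^{EW}|=2|\delta_Z|\cos^2\theta_W$ and $|c_1^{EW}|=2|\delta_Z|\sin^2\theta_W$, and likewise for the $\tilde c_i$. By Eq. (7), it contributes at most $2.16\,{\cal N}|\delta_Z|$. (Starting the running at $m_Z$ only lowers these weights.)

This leaves the photon penguin. For a squark and a fermion of masses $m_S$ and $m_F$, the form factors for emission from each of them [19] can be written

$$
\frac16\int_0^1\frac{z^3\,dz}{zm_S^2+(1-z)m_F^2}\le\frac1{18m^2},\qquad\frac16\int_0^1\frac{z^2(3-z)\,dz}{zm_F^2+(1-z)m_S^2}\le\frac L{3m^2},
$$

the second being needed only for charginos. They enter $c_1^{EW}=c_3^{EW}$ multiplied by the charge of the emitter and by $e^2y_s^*y_b/(32\sqrt2\pi^2G_F)$. The two coefficients nearly cancel in Eq. (7), leaving less than $10^{-3}(1+L)\ {\rm eV}/\hat m^2$. Gluonic penguins and dipole operators do not enter the factorized ${\cal A}^{comb}$. Charged-Higgs loops carry the SM weak phase and can be absorbed into $P'_{EW}$.

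Collecting Eqs. (12), (14), (18) and (19), and the photon penguin, we arrive at our main result:

$$
\boxed{\;{\cal A}^{comb}\le\left[\frac{0.86+0.11L}{\hat m^2}+\frac{1.6\,\epsilon_u}{\hat m}+1.2\,\epsilon_u^2+18\,\epsilon_d^2\right]{\rm eV}\;} \tag{20}
$$

We can now compare with the data, beginning with the GNK model. In case (i), Eqs. (5) and (12) give $|\Delta|\le33\ {\rm eV}^2/\hat m^2$. Coming within $2\sigma$ of Eq. (2) then requires a squark below 410 GeV, whatever the gluino mass. In case (ii), with $m_{\tilde g}\ge m$, Eqs. (6), (12) and (13) give

$$
|\Delta|\le134\ {\rm eV}^2/\hat m^2. \tag{21}
$$

For $m=1$ TeV, and with errors propagated linearly, this one observable forces $\chi^2_{min}\ge15$. Thus no GNK point with squarks and gluino above 1 TeV meets the criterion $\chi^2_{min}<11.31$ of Ref. [10], however its angles and phases are tuned.

For the general model we use case (i). We allow $\epsilon_u\le0.45/\hat m$, which corresponds to a left-right block of norm $3m_tm$, and $\epsilon_d\le0.03/\hat m$. Eq. (20) becomes ${\cal A}^{comb}\le(1.84+0.11L)\ {\rm eV}/\hat m^2$.

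The results are shown in Table 2, both for arbitrary $P'$ and for $|{\rm Im}P'|\le24$ eV. The latter condition is mild. Since $\rho_1^2|A_{CP}^{-+}|=2|{\rm Im}P'||A_1^o|$, it holds whenever the CP-odd amplitude $|A_1^o|$ exceeds about 4 eV. The SM fit of Ref. [7] has $|T'|=7.0\pm1.4$ eV and $|{\rm Im}P'|\simeq14$ eV.

| $m$ [TeV] | max ${\cal A}^{comb}$ [eV] | max $\Delta$ [eV²], any $P'$ | max $\Delta$ [eV²], $\lvert{\rm Im}P'\rvert\le24$ eV |
|---|---|---|---|
| 0.75 | 4.07 | 393 | 196 ($2.1\sigma$) |
| 1.00 | 2.35 | 227 ($1.2\sigma$) | 113 ($4.5\sigma$) |
| 1.25 | 1.54 | 148 ($3.5\sigma$) | 74 ($5.6\sigma$) |
| 1.50 | 1.08 | 105 ($4.7\sigma$) | 52 ($6.2\sigma$) |
| 2.00 | 0.63 | 60 ($6.0\sigma$) | 30 ($6.9\sigma$) |

*Table 2: Upper bounds from Eqs. (5) and (20). The shortfall with respect to Eq. (2) is given in parentheses, in units of the experimental error.*

These masses are in the range probed by the LHC. In simplified models with a light neutralino, ATLAS excludes gluinos below 2.30 TeV and degenerate light-flavor squarks below 1.85 TeV [20]. A single squark flavor decaying through a chargino is excluded up to about 1.04 TeV [21]. The limits are weaker for compressed spectra, which is why we have kept $m$ free.

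Our results have several limitations. The inequalities for the loop integrals are exact, but their conversion into amplitudes uses leading-logarithmic running and naive factorization, as in Ref. [10]. The bounds scale linearly with the hadronic matrix elements, whose uncertainty is not included in the quoted significances. They do not cover R-parity violation, first-generation mixing, or Yukawa effects at large $\tan\beta$. Eq. (20) adds all contributions with the least favorable phases, and we do not claim that it is attained. Imposing flavor constraints, as in Ref. [13], can only lower the true maximum. Finally, although the amplitude bounds do not depend on $C'$, we do not exclude that a sizeable $C'$ supplies much of $\Delta$ and SUSY the rest.

In summary, we have bounded the one-loop gluino, chargino and neutralino contributions to the amplitude needed to resolve the $B\to\pi K$ puzzle, for arbitrary mixing of the second- and third-generation squarks. Within the stated approximations, the GNK explanation, which scans had shown to be unlikely, is excluded at every point with squarks and gluino above 1 TeV. Adding charginos and neutralinos, with left-right mixing up to $3m_tm$, does not rescue SUSY for $m\ge1.5$ TeV, or for $m\ge1$ TeV if the penguin strong phase is moderate. If the squarks are this heavy, the puzzle requires a sizeable $C'$ or NP outside this class of models.
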